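\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ot}{\otimes}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Projective covers and dimension $27$]
{Counting projective covers and an application to Hopf algebras of
dimension $27$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field of characteristic $0$, a Hopf algebra
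of dimension $p^3$, $p$ prime, is conjectured to be semisimple, pointed
or copointed. Beattie and Garc\'ia proved this for dimension $27$ by
ruling out the possible coradicals of a counterexample, with the help of
several earlier classification theorems.
\par In this note we give a short proof of their theorem which uses
neither the coradical filtration nor any classification result. A count
of projective covers shows that the grouplikes of a counterexample, and
those of its dual, are central. Then $S^4=\id$, which in odd dimension
forces semisimplicity.
\end{abstract}

\maketitle

\section{Introduction}

The problem of listing the Hopf algebras of a fixed dimension over an
algebraically closed field $\Bbbk$ of characteristic zero goes back to
Kaplansky \cite{Kap}, and it has been solved mainly for dimensions with
few prime factors. In prime dimension $p$ there is only the group algebra
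\cite{Z}, and in dimension $p^2$ there are only group algebras and Taft
Hopf algebras \cite{AS1,Ma2,Ng1}. Dimension $2p^2$ was finished by
Hilgemann and Ng \cite{HN}, and dimension $pq$ in a recent preprint of
Zhen, Liu and Yu \cite{ZLY}.

In dimension $p^3$, $p$ odd, the semisimple Hopf algebras were determined
by Masuoka \cite{Ma1} and the pointed ones in \cite{AS2}, \cite{CD} and
\cite{SvO}. Garc\'ia \cite{GG} conjectured that these and their duals are
all there is. Beattie and Garc\'ia \cite[Thm.~4.24]{BG} confirmed the
conjecture for $p=3$: \emph{every Hopf algebra of dimension $27$ is
semisimple, pointed or copointed.}

Their proof is the only one we know of. It starts from the reduction in
\cite{GG} to the cases where the groups of grouplikes of $H$ and $H^*$
have orders $(3,3)$ or, up to duality, $(3,1)$. In the first case they
find a Taft sub-Hopf algebra and a Taft quotient, and exclude simple
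subcoalgebras of dimensions $4$ and $9$ by studying their images in the
quotient. In the second they eliminate six families of coradicals using
estimates for the coradical filtration based on \cite{BD} and \cite{F}.
Along the way they need the classifications in dimensions $p$ and $p^2$,
a theorem of \cite{AS2} on bosonizations over Taft Hopf algebras, and
results of \c{S}tefan \cite{St} and Natale \cite{Na} on simple
subcoalgebras of dimension $4$.

The proof in this note needs none of these. Apart from textbook facts on
integrals and projective modules, it rests on the Nichols--Zoeller
theorem, Radford's formula for $S^4$ and the Larson--Radford criterion for
semisimplicity, which are recalled in Section \ref{sec:prelim}. Section
\ref{sec:count} contains three short lemmas valid in any dimension. In
Section \ref{sec:27} we use them to show that if $H$ is nonsemisimple and
non-copointed of dimension $27$ and $H^*$ has a nontrivial grouplike, then
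$H^*$ has exactly three grouplikes and $H$ has a nontrivial
\emph{central} grouplike. For a counterexample to the theorem this
statement applies to both $H$ and $H^*$. So all grouplikes are central,
$S^4=\id$, and the trace of $S^2$ is odd, whereas it should be zero. In
particular, Hopf algebras with only trivial grouplikes need no separate
study.

Our way of counting is due to Etingof and Gelaki \cite{EG}, and was
developed further in \cite{Ng2} and \cite{HN}. The lemmas of Section
\ref{sec:count} are variants of known arguments, and we claim no novelty
for them. Beattie and Garc\'ia themselves use projective covers in
\cite[Ex.~4.15]{BG} to give a second proof that one particular coradical
cannot occur. The final parity argument is also well known; see for
instance \cite{Z,AS1}. What we add is the observation that in dimension
$27$ the count determines the simple modules and their tensor products,
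and that the central grouplike so obtained settles the whole theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
The field $\Bbbk$ is algebraically closed of characteristic zero. Hopf
algebras and modules are finite dimensional, modules are left modules,
and $\Hom$ denotes module maps. For a Hopf algebra $H$ we write $\Delta$,
$\e$, $S$ for the structure maps and $G(H)$ for the group of grouplikes.
The one-dimensional $H$-modules are the $\Bbbk_\chi$ with $\chi\in
G(H^*)$, and $\Bbbk=\Bbbk_\e$ is the trivial module.

We call $H$ \emph{pointed} if its simple subcoalgebras are
one-dimensional, and \emph{copointed} if $H^*$ is pointed, that is, if all
simple $H$-modules are one-dimensional. In \cite{BG} these two words are
reserved for nonsemisimple Hopf algebras, which makes no difference to
the theorem.

Recall from \cite[2.1.3, 2.2.1]{Mo} that $S$ is bijective, that the right
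integrals of $H$ form a one-dimensional two-sided ideal $\Bbbk\Lambda$,
and that $\e(\Lambda)=0$ if $H$ is not semisimple.

\subsection{Three classical theorems}
In the following statements $H$ is any Hopf algebra.

\begin{theorem}[Nichols--Zoeller \cite{NZ}]\label{thm:NZ}
The dimension of a sub-Hopf algebra of $H$ divides $\dim H$. In
particular $|G(H)|$ divides $\dim H$. \qed
\end{theorem}

\begin{theorem}[Radford \cite{R}]\label{thm:R}
There are $g\in G(H)$ and $\alpha\in G(H^*)$ such that
\[
S^4(h)=g\,(\alpha\rightharpoonup h\leftharpoonup\alpha^{-1})\,g^{-1}
\qquad\text{for all } h\in H,
\]
where $\alpha\rightharpoonup h\leftharpoonup\alpha^{-1}
=\alpha^{-1}(h_1)\,h_2\,\alpha(h_3)$ in Sweedler notation. \qed
\end{theorem}

\begin{theorem}[Larson--Radford \cite{LR}]\label{thm:LR}
$H$ is semisimple if and only if $H^*$ is semisimple, if and only if
$\Tr(S^2)\neq0$. \qed
\end{theorem}

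\subsection{Projective covers}
Let $\Irr H$ be the set of isomorphism classes of simple $H$-modules, and
let $P(V)$ be the projective cover of $V\in\Irr H$. A projective module
$Q$ is a direct sum of modules $P(V)$, in which $P(V)$ occurs
$\dim\Hom(Q,V)$ times. In particular,
\begin{equation}\label{eq:regular}
H\cong\bigoplus_{V\in\Irr H}P(V)^{\oplus\dim V}.
\end{equation}

The linear dual of a module $M$ has two module structures, $M^*$ and
${}^*M$, defined through $S$ and $S^{-1}$ respectively. We have
$({}^*M)^*\cong M$ and $(L\ot M)^*\cong M^*\ot L^*$, and there are natural
isomorphisms \cite[Prop.~2.10.8]{EGNO}
\begin{equation}\label{eq:adj}
\Hom(L\ot M,N)\cong\Hom(L,N\ot M^*)\cong\Hom(M,{}^*L\ot N).
\end{equation}
The first of these shows that $L\ot M$ is projective whenever $L$ is.
Finally, $\Bbbk_\chi\ot-$ is an autoequivalence of the category of
modules. So if $V$ is simple, then $\Bbbk_\chi\ot V$ is simple with
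projective cover $\Bbbk_\chi\ot P(V)$.

\section{Orbits of simple modules and some counting results}
\label{sec:count}

In this section $H$ is a Hopf algebra of arbitrary dimension, and
\[
G=G(H^*),\qquad d=\dim P(\Bbbk).
\]
The group $G$ acts on $\Irr H$ by $V\mapsto\Bbbk_\chi\ot V$. Let $\cO_V$
be the orbit of $V$ and $G_V$ its stabilizer. We define the \emph{weight}
of $\cO_V$ to be
\[
\sum_{U\in\cO_V}\dim U\,\dim P(U)=|\cO_V|\,\dim V\,\dim P(V).
\]
By \eqref{eq:regular}, the weights of the orbits add up to $\dim H$. The
one-dimensional modules form one orbit, of weight $|G|d$. The first lemma
says that no orbit has smaller weight. It is the argument of
\cite[Prop.~2.1]{EG}, with the stabilizer taken into account.

\begin{lemma}\label{lem:weight}
For every simple module $V$,
\[
P(V)\ot{}^*V\cong Q_V\oplus\bigoplus_{\chi\in G_V}P(\Bbbk_\chi),
\]
where $Q_V$ is a direct sum, possibly zero, of modules $P(U)$ with $U$
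simple and $\dim U>1$. Consequently
\begin{equation}\label{eq:count}
\dim V\,\dim P(V)=\dim Q_V+|G_V|\,d,
\end{equation}
and the weight of $\cO_V$ is at least $|G|d$, with equality only if
$Q_V=0$.
\end{lemma}

\begin{proof}
The module $P(V)\ot{}^*V$ is projective. By \eqref{eq:adj}, the
multiplicity of $P(\Bbbk_\chi)$ in it is
$\dim\Hom(P(V),\Bbbk_\chi\ot V)$, which is $1$ if $\chi\in G_V$ and $0$
otherwise. This gives the decomposition and \eqref{eq:count}. For the last
statement, multiply \eqref{eq:count} by $|\cO_V|=|G|/|G_V|$.
\end{proof}

\begin{lemma}\label{lem:two}
If $H$ is not semisimple, then $P(\Bbbk)$ has at least two one-dimensional
composition factors, counted with multiplicity.
\end{lemma}

\begin{proof}
We have $P(\Bbbk)\cong He$ for a primitive idempotent $e$ with $\e(e)=1$.
A nonzero right integral satisfies $\Lambda=\Lambda e$ and
$\e(\Lambda)=0$. So the kernel of the surjection $\e:He\to\Bbbk$ contains
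the submodule $\Bbbk\Lambda$.
\end{proof}

Let $\C_0$ be the class of modules all of whose composition factors are
one-dimensional. It is closed under tensor products and duals. We apply
the Nichols--Zoeller theorem to the corresponding quotient of $H$; compare
\cite[Lemma~2.3 and proof of Prop.~2.6]{EG}.

\begin{lemma}\label{lem:block}
Suppose that $P(\Bbbk)\in\C_0$. Then
\begin{enumerate}
\item[$(i)$] $|G|d$ divides $\dim H$;
\item[$(ii)$] if $V$ is simple and $\dim V>1$, then $P(V)$ has no
one-dimensional composition factor.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ By \eqref{eq:regular} we can write $H=B\oplus J$ as a sum of left
ideals, where $B\cong\bigoplus_{\chi\in G}P(\Bbbk_\chi)$ and $J$ collects
the summands $P(V)$ with $\dim V>1$. Since
$P(\Bbbk_\chi)\cong\Bbbk_\chi\ot P(\Bbbk)$, we have $B\in\C_0$.

The module $J$ has no one-dimensional quotient, so $\Hom(J,M)=0$ for all
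$M\in\C_0$. Applying this to the maps $j\mapsto jm$, $m\in M$, we see that
$J$ annihilates every module in $\C_0$. Conversely, an element which
annihilates $B\cong H/J$ lies in $J$. Thus $J$ is a two-sided ideal, $B$
is a faithful $H/J$-module, and $B\ot B$ is a faithful
$(H/J\ot H/J)$-module. As $J$ annihilates the $H$-modules $B\ot B$,
$\Bbbk$ and $B^*$, we get
\[
\Delta(J)\subseteq J\ot H+H\ot J,\qquad \e(J)=0,\qquad S(J)\subseteq J.
\]
So $(H/J)^*$ is a sub-Hopf algebra of $H^*$ of dimension $\dim B=|G|d$,
and Theorem \ref{thm:NZ} applies.

$(ii)$ Write $J=Hf$ with $f$ idempotent. Since $S$ is bijective,
$J=S(J)=S(f)H$. Hence the idempotent $S(f)$ acts as the identity on $J$
and on all its composition factors. But $S(f)$ lies in $J$, so it acts as
zero on every one-dimensional module.
\end{proof}

\section{Hopf algebras of dimension $27$}\label{sec:27}

We keep the notation of Section \ref{sec:count}.

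\subsection{The simple modules and a central grouplike}

\begin{prop}\label{prop:simples}
Let $H$ be a nonsemisimple, non-copointed Hopf algebra of dimension $27$
with $G(H^*)\neq1$. Then $|G(H^*)|=3$, $P(\Bbbk)\in\C_0$, and $H$ has
exactly two simple modules of dimension greater than $1$. If $X$ is either
of them, then $X$ is projective of dimension $3$,
\[
\Bbbk_\chi\ot X\cong X\ \text{ for all }\chi\in G(H^*),
\qquad\text{and}\qquad X\ot{}^*X\in\C_0.
\]
\end{prop}

\begin{proof}
Since $H$ is not copointed there are at least two orbits, so
$2|G|d\leq27$ by Lemma \ref{lem:weight}. Also $d\geq2$ by Lemma
\ref{lem:two}, and $|G|$ divides $27$. Therefore $|G|=3$ and
$2\leq d\leq4$.

Suppose that $P(\Bbbk)$ has a composition factor $V$ with $\dim V>1$. By
Lemma \ref{lem:two}, $d\geq2+\dim V$, so $d=4$ and $\dim V=2$. Every orbit
then has weight at least $12$, so $\cO_\Bbbk$ and $\cO_V$ are the only
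orbits and $\cO_V$ has weight $27-12=15$. This is impossible, because the
weight of $\cO_V$ is a multiple of $\dim V$. Hence $P(\Bbbk)\in\C_0$, and
Lemma \ref{lem:block}$(i)$ gives $d=3$.

The orbits other than $\cO_\Bbbk$ now have total weight $18$, and each has
weight at least $9$. Suppose there is only one, say $\cO_V$. Then all
indecomposable summands of $Q_V$ have dimension $\dim P(V)$, so by
\eqref{eq:count}, $\dim P(V)$ divides $|G_V|d$, which divides $9$. By
Lemma \ref{lem:block}$(ii)$ all composition factors of $P(V)$ lie in
$\cO_V$, so $\dim V$ divides $\dim P(V)$. Thus $|\cO_V|$, $\dim V$ and
$\dim P(V)$ are all odd, and their product cannot be $18$.

So there are exactly two further orbits, both of weight $9$. If $X$ lies
in one of them, then $|\cO_X|\dim X\dim P(X)=9$ and
$1<\dim X\leq\dim P(X)$. This forces $|\cO_X|=1$ and
$\dim X=\dim P(X)=3$, so $X$ is projective. Finally $Q_X=0$ by the case of
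equality in Lemma \ref{lem:weight}, and therefore
$X\ot{}^*X\cong\bigoplus_{\chi\in G}P(\Bbbk_\chi)\in\C_0$.
\end{proof}

Next we show that the category of modules is graded by $\mathbb{Z}/3$.
The link between gradings and central sub-Hopf algebras is familiar from
the semisimple case \cite{GN}; here we simply write down the grouplike.

\begin{prop}\label{prop:central}
Under the hypotheses of Proposition \ref{prop:simples}, $H$ has a central
grouplike element $z\neq1$.
\end{prop}

\begin{proof}
Let $V_1$, $V_2$ be the two simple modules of dimension $3$, and let $X$,
$Y$ range over $\{V_1,V_2\}$. The two duals induce mutually inverse
permutations of this two-element set, so ${}^*X\cong X^*$ and
$X^{**}\cong X$. By Proposition \ref{prop:simples}, applied to $X$ and to
$X^*$, both $X\ot X^*$ and $X^*\ot X$ lie in $\C_0$.

Suppose that $X\not\cong Y^*$. Then \eqref{eq:adj} gives
\begin{align*}
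\Hom(X\ot Y,\Bbbk_\chi)&\cong\Hom(X,\Bbbk_\chi\ot Y^*)\cong\Hom(X,Y^*)=0,\\
\Hom(X\ot Y,Y)&\cong\Hom(X,Y\ot Y^*)=0,\\
\Hom(X\ot Y,X)&\cong\Hom(Y,X^*\ot X)=0.
\end{align*}
Since $X\ot Y$ has some simple quotient, we must have $X=Y$. It follows
that $V_1\cong V_2^*$ and $V_2\cong V_1^*$. The same three lines, with
$X=Y$, now show that the projective module $V_1\ot V_1$ is a direct sum of
copies of $V_2$, and $V_2\ot V_2$ a direct sum of copies of $V_1$.

Dualizing $\Bbbk_{\chi^{-1}}\ot X^*\cong X^*$ gives
$X\ot\Bbbk_\chi\cong X$. So for $M\in\C_0$, all composition factors of
$M\ot X$ and of $X\ot M$ are isomorphic to $X$. As $X$ is projective,
these modules are direct sums of copies of $X$. Let $\C_1$ and $\C_2$ be
the classes of direct sums of copies of $V_1$ and of $V_2$ respectively.
We have shown that
\begin{equation}\label{eq:grading}
\C_i\ot\C_j\subseteq\C_{i+j}\qquad\text{for all } i,j\in\mathbb{Z}/3.
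\end{equation}

By \eqref{eq:regular} and Proposition \ref{prop:simples},
$H=B_0\oplus B_1\oplus B_2$ with left ideals $B_i\in\C_i$. Write
$1=e_0+e_1+e_2$ with $e_i\in B_i$, let $\omega$ be a primitive cube root
of unity, and put
\[
z=e_0+\omega e_1+\omega^2e_2 .
\]
If $M\in\C_j$ and $i\neq j$, then $B_i$ and $M$ have no common composition
factor, so $\Hom(B_i,M)=0$ and $e_iM=0$. Hence $z$ acts on every module in
$\C_j$ as the scalar $\omega^j$; in particular $z\neq0,1$. For $h\in H$
and $b\in B_j$ we have $zhb=\omega^jhb=hzb$, so $z$ is central. By
\eqref{eq:grading}, $\Delta(z)$ and $z\ot z$ both act on $B_i\ot B_j$ as
$\omega^{i+j}$. They therefore act in the same way on $1\ot1\in H\ot H$,
that is, $\Delta(z)=z\ot z$.
\end{proof}

\begin{example}
The hypotheses of the two propositions can be satisfied. Let $q$ be a
primitive cube root of unity, and consider the pointed Hopf algebra
\[
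\mathbf{r}(q)=\Bbbk\langle g,x\mid gx=qxg,\ g^9=1,\ x^3=1-g^3\rangle
\]
from the list in \cite{BG}, where $g$ is grouplike and
$\Delta(x)=x\ot g+1\ot x$. The grouplike $g^3$ is central. Its eigenspaces
decompose the algebra $\mathbf{r}(q)$ as the product of a Taft algebra of
dimension $9$ and two copies of the matrix algebra $\M(3,\Bbbk)$.
\end{example}

\subsection{The classification theorem}
It remains to apply the two propositions to $H$ and $H^*$ together.

\begin{theorem}[Beattie--Garc\'ia]\label{thm:27}
Let $H$ be a Hopf algebra of dimension $27$ over an algebraically closed
field of characteristic zero. Then $H$ is semisimple, pointed or
copointed.
\end{theorem}

\begin{proof}
Suppose that $H$ is nonsemisimple, nonpointed and non-copointed. By
Theorem \ref{thm:LR} the same holds for $H^*$.

We claim that $G(H)$ is central in $H$. This is clear if $G(H)=1$.
Otherwise Propositions \ref{prop:simples} and \ref{prop:central} apply to
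$H^*$, and show that $|G(H)|=3$ and $G(H^*)\neq1$. Then Proposition
\ref{prop:central} applies to $H$ as well. It gives a central grouplike
$z\neq1$, which must generate $G(H)$. This proves the claim, and by
symmetry $G(H^*)$ is central in $H^*$.

In particular the elements $g$ and $\alpha$ of Theorem \ref{thm:R} are
central. For $h\in H$ and $\beta\in H^*$ we then have
\[
\beta(S^4(h))=\beta(\alpha\rightharpoonup h\leftharpoonup\alpha^{-1})
=(\alpha^{-1}\beta\alpha)(h)=\beta(h),
\]
so $S^4=\id$. Thus $\Tr(S^2)$ is a sum of $27$ terms equal to $\pm1$, and
is not zero. By Theorem \ref{thm:LR}, $H$ is semisimple, a contradiction.
\end{proof}

\begin{remark}
The isomorphism types in dimension $27$ can be read off from Theorem
\ref{thm:27} and the lists of semisimple \cite{Ma1} and pointed
\cite{AS2,CD,SvO} Hopf algebras of dimension $p^3$. They are written out
in \cite[Rem.~4.25]{BG}.
\end{remark}

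\begin{remark}
The argument does not settle dimension $p^3$ for $p\geq5$. For $H$
non-copointed of that dimension with $|G(H^*)|=p$, the first step in the
proof of Proposition \ref{prop:simples} gives only $d\leq p^2/2$, which
leaves room in $P(\Bbbk)$ for composition factors of dimension greater
than $1$. Partial results for these dimensions can be found in \cite{GG}
and \cite{BG}.
\end{remark}

\end{document}
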